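\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\G{\mathbf{G}}
\def\OO{\mathcal{O}}
\def\BB{\mathcal{B}}
\def\adele{\mathbb{A}}
\DeclareMathOperator{\lev}{lev}

\title[Commensurated Subgroups without Bounded Generation]{Commensurated Subgroups of Arithmetic Chevalley Groups without Bounded Generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

\noindent{\bf The Margulis-Zimmer problem.}
Two subgroups of a group are \emph{commensurable} if their intersection has finite index in both, and a subgroup is \emph{commensurated} by $\Gamma$ if it is commensurable with all its $\Gamma$-conjugates. For instance, $SL_n(\ZZ)$ is commensurated by $SL_n(\ZZ[1/p])$. Margulis and Zimmer asked whether, in higher rank, all infinite commensurated subgroups of $S$-arithmetic groups are of this kind. Shalom and Willis \cite{SW} answered the question for Chevalley groups by means of a strong fixed point property. We give a short proof of their theorem, including the fixed point property. It uses neither the theory of totally disconnected groups, nor bounded generation, nor Margulis' Normal Subgroup Theorem.

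\begin{definition}
\label{def:setup}
Let $K$ be a number field with ring of integers $\OO$, and $\G$ an absolutely simple, simply connected $K$-group. Let $S$ be a set of places, possibly infinite, which contains the archimedean ones. A subgroup $\Gamma<\G(K)$ is \emph{$S$-arithmetic} if it is commensurable with $\G(\OO_S)$. It has a {\bf standard description of commensurated subgroups} if each of its infinite commensurated subgroups is $S'$-arithmetic for some $S'\subseteq S$ containing the archimedean places.
\end{definition}

\medskip
\noindent{\bf The main result.}
The fixed point property allows the commensurated subgroup to lie outside $\Gamma$.

\begin{definition}
\label{def:outer}
A group $\Gamma$ has the {\bf outer commensurator-normalizer property} if, whenever $\varphi:\Gamma\to\Delta$ is a homomorphism and $\varphi(\Gamma)$ commensurates $\Lambda<\Delta$, some subgroup of $\Delta$ commensurable with $\Lambda$ is normalized by $\varphi(\Gamma)$.
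\end{definition}

\begin{theorem}[{\cite[Theorem 1.3]{SW}}]
\label{thm:main}
In the setting of Definition~\ref{def:setup}, let $\G$ be split over $K$. If $\G\cong\mathbf{SL}_2$, suppose that $K$ is neither $\QQ$ nor imaginary quadratic.

\noindent{\bf 1.} The outer commensurator-normalizer property holds for every group commensurable with $\G(\OO)$.

\noindent{\bf 2.} Every $S$-arithmetic subgroup of $\G(K)$, with $S$ finite or infinite, has a standard description of commensurated subgroups.
\end{theorem}

\medskip
\noindent{\bf Earlier proofs.}
The first result on the problem is due to Venkataramana \cite{Ve87}, who treated $\G(\ZZ)$ in $\QQ$-rank at least two. The proof of part {\bf 1} in \cite{SW} completes $\Delta$ to a totally disconnected locally compact group and applies the theory of tidy subgroups and flat groups to the root subgroups. It then passes to $\G(\OO)$ by bounded generation \cite{CK,Tav,Mor} and the theorem of Schlichting and Bergman-Lenstra \cite{Sch,BL}. A shorter variant \cite[\S6.3]{SW}, prompted by a question of Caprace and Mozes, replaces flat groups by the distortion theorem of \cite{LMR} and keeps the other ingredients. Part {\bf 2} is deduced from a closed range theorem for adelic groups and the Normal Subgroup Theorem.

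Recently Shalom, Venkataramana and Willis \cite{SVW} proved part {\bf 2}, for finite $S$, for all $K$-isotropic $\G$ such that $\G(\OO)$ has higher rank. In place of bounded generation they use the fact that opposite unipotent subgroups generate a subgroup of finite index. They still rely on tidy subgroup theory, on \cite{LMR} and on the Normal Subgroup Theorem, and they do not treat the outer property. We know of no earlier proof of part {\bf 1} which avoids bounded generation.

\medskip
\noindent{\bf The present proof.}
We let $\Gamma$ act on the set $\BB$ of subgroups commensurable with $\Lambda$, and make two elementary observations.

The first (Section~\ref{sec:polycyclic}) is that for suitable $V\in\BB$ the product sets $V\cdot g^n(V)$ increase with $n$, and either grow exponentially or become $g$-invariant. This provides fixed points for the opposite unipotent subgroups $U^+$ and $U^-$.

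The second (Section~\ref{sec:levi}) replaces bounded generation. If the fixed points $A^+$ and $A^-$ of these two groups are chosen small enough, then the \emph{set} $A^+A^-$ has a finite orbit under $U^+$ and also under $U^-$. By a theorem of Tits and Vaserstein from the 1970's (Theorem~\ref{thm:TV}), its stabilizer then has finite index in $\Gamma$.

That theorem, a special case of the one used in \cite{SVW}, is the only result beyond textbook material which we quote for part {\bf 1}. Part {\bf 2} needs in addition strong approximation and two standard facts on $p$-adic groups. Borrowed ideas are credited where they occur.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Chevalley groups}
From now on $K$ and $\G$ are as in Theorem~\ref{thm:main}. The commensurability class of $\G(\OO_S)$ does not depend on the integral structure, so we use Chevalley's; a general reference is \cite{St}. Let $\Phi$ be the root system and $x_\alpha(a)$, $a\in K$, the root elements. For linearly independent roots $\beta,\gamma$ one has
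\begin{equation}
\label{eq:comm}
[x_\beta(a),x_\gamma(b)]=\prod_{i,j\ge1,\ i\beta+j\gamma\in\Phi}x_{i\beta+j\gamma}(c_{ij}a^ib^j),
\end{equation}
where the factors are ordered by increasing $i+j$, the $c_{ij}$ are integers, and $c_{11}\neq0$ if $\beta+\gamma\in\Phi$.

For an integer $m\ge1$ and a system of positive roots $\Pi\subset\Phi$, put
$$
X_\alpha(m)=x_\alpha(m\OO),\qquad U_\Pi(m)=\langle X_\alpha(m):\alpha\in\Pi\rangle .
$$
The group $U_\Pi(m)$ is finitely generated and nilpotent, and is the product of the $X_\alpha(m)$, $\alpha\in\Pi$, in order of increasing height. It has finite index in $U_\Pi(1)$, which is the intersection of $\G(\OO)$ with the maximal unipotent subgroup attached to $\Pi$. We write $U^+(m)$ and $U^-(m)$ for the groups belonging to one fixed pair of opposite positive systems.

We need two remarks on roots.
\begin{itemize}
\item[(R1)] Two roots which are not opposite lie in a common positive system.
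\item[(R2)] If $\Phi$ has rank at least $2$, then every root $\delta$ is a non-simple member of some positive system, that is, a sum of two of its members.
\end{itemize}
For (R2), irreducibility gives a root $\beta\ne\delta$ with $(\beta,\delta)>0$. Then $\delta-\beta$ is a root, and (R1) applies to $\beta$ and $\delta-\beta$.

\begin{theorem}[Tits \cite{Ti}; Vaserstein \cite{Va} for $\mathbf{SL}_2$, see also \cite{Li}]
\label{thm:TV}
For every $m\ge1$, the group $E(m)=\langle U^+(m),U^-(m)\rangle$ has finite index in $\G(\OO)$.
\end{theorem}

Proofs for general isotropic groups are in \cite{Ra,Ve94}. The next three facts are used only in Proposition~\ref{prop:over}. Here $\adele_f$ is the ring of finite adeles of $K$, and $\nu$ is a finite place.
\begin{itemize}
\item[(A1)] $\G(K)$ is dense in $\G(\adele_f)$ \cite[Theorem 7.12]{PR}.
\item[(A2)] The proper open subgroups of $\G(K_\nu)$ are compact \cite{Pr}. None of them is normal, because $\G(K_\nu)$ has no proper non-central normal subgroup.
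\item[(A3)] $\G(\OO_\nu)$ is a maximal compact subgroup of $\G(K_\nu)$ \cite{IM}.
\end{itemize}

\subsection{The action on a commensurability class}
\label{sec:action}
Let $\Gamma$ be any group, and let $\varphi:\Gamma\to\Delta$ and $\Lambda<\Delta$ be as in Definition~\ref{def:outer}. Let $\BB$ be the set of subgroups of $\Delta$ commensurable with $\Lambda$. It is closed under finite intersections. The commensurator of $\Lambda$ contains $\varphi(\Gamma)$ and all members of $\BB$, so we may assume that $\Delta$ commensurates $\Lambda$.

The group $\Gamma$ acts on $\Delta$ by $g(\xi)=\varphi(g)\xi\varphi(g)^{-1}$, and hence on $\BB$. A \emph{fixed point} will always mean a fixed point in $\BB$. Since $[U:U\cap W]\le[U:U\cap V][V:V\cap W]$, the formula
$$
d(V,W)=\log\big([V:V\cap W][W:V\cap W]\big)
$$
defines a $\Gamma$-invariant metric on $\BB$, the one used in \cite{SW}. The function $\ell(g)=d(\Lambda,g(\Lambda))$ therefore satisfies
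$$
\ell(gh)\le\ell(g)+\ell(h),\qquad \ell(g^{-1})=\ell(g),\qquad |\ell(g)-d(V,g(V))|\le2d(\Lambda,V).
$$
In particular $\ell$ is bounded on any subgroup which has a fixed point. We call $g\in\Gamma$ \emph{slow} if $\liminf_{n\to\infty}\ell(g^n)/n=0$. Sections~\ref{sec:polycyclic} and~\ref{sec:levi} take place in this general setting.

\section{Fixed Points of Polycyclic Groups}
\label{sec:polycyclic}

That a slow element has a fixed point is known: it follows from Willis' structure theory \cite{Wi94}, see \cite{Mo} and \cite[\S6.3]{SW}. The proof below begins with the first step of Willis' tidying procedure \cite[Lemma 1]{Wi94}, and replaces the rest of that theory by a count of cosets. In spirit it is closest to M\"oller's graph-theoretic treatment \cite{Mo}.

\begin{lemma}
\label{lem:growth}
Let $g\in\Gamma$ be slow and let $W\in\BB$. For some $k\ge0$, the subgroups
$$
g^i\big(W\cap g(W)\cap\dots\cap g^k(W)\big),\qquad i\in\ZZ,
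$$
together generate a member of $\BB$.
\end{lemma}

\begin{proof}
For any $V\in\BB$ write $V_i=g^i(V)$ and $V_{i,j}=V_i\cap V_{i+1}\cap\dots\cap V_j$. The positive integers $c_k=[W_{0,k}:W_{0,k+1}]$ do not increase, because
$$
c_{k+1}=[W_0\cap W_{1,k+1}:W_0\cap W_{1,k+2}]\le[W_{1,k+1}:W_{1,k+2}]=c_k .
$$
Choose $k$ from which on they have a constant value $c$, and put $V=W_{0,k}$. Then $[V_{i,j}:V_{i,j+1}]=c$ for all $i\le j$. For $i\le j\le n$ this gives
$$
[V_{i,j}:V_{i,j}\cap V_{j,n}]=c^{\,n-j}=[V_j:V_{j,n}],
$$
and hence $V_j=V_{i,j}V_{j,n}\subseteq V_iV_n$. So the product sets $Y_n=V_0V_n$, $n\ge0$, satisfy
\begin{equation}
\label{eq:incl}
g(Y_n)=V_1V_{n+1}\subseteq Y_{n+1}\qquad\text{and}\qquad Y_n\subseteq Y_{n+1}.
\end{equation}

The set $Y_n$ consists of $a_n=[V_0:V_0\cap V_n]$ left cosets of $V_n$, and also of $b_n=[V_n:V_0\cap V_n]$ right cosets of $V_0$. By (\ref{eq:incl}) both sequences are non-decreasing. Put $C=\max(a_1,b_1)$.

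The group $V_0$ permutes the $a_{n+1}$ left cosets of $V_{n+1}$ in $Y_{n+1}$ transitively. Its subgroup $V_0\cap V_1$ has index at most $C$, so each orbit of that subgroup contains at least $a_{n+1}/C$ cosets. The $a_n$ cosets lying in $V_1V_{n+1}$ form a union of such orbits. Thus, if the first inclusion in (\ref{eq:incl}) is proper, then
$$
a_{n+1}\ge a_n+a_{n+1}/C\ge(1+1/C)\,a_n .
$$
Likewise $V_{n+1}$ permutes the right cosets of $V_0$ in $Y_{n+1}$ transitively, and its subgroup $V_n\cap V_{n+1}$, of index $b_1$, preserves $Y_n$. So if the second inclusion is proper, then $b_{n+1}\ge(1+1/C)\,b_n$.

If for every $n$ one of the two inclusions were proper, we would get
$$
d(V,g^n(V))=\log(a_nb_n)\ge n\log(1+1/C)
$$
for all $n$, and $g$ would not be slow. Hence $g(Y_n)=Y_{n+1}=Y_n$ for some $n$. Applying powers of $g$ to the equality $V_0Y_n=Y_n$, we obtain $V_iY_n=Y_n$ for all $i\in\ZZ$. As $1\in Y_n$, the group generated by the $V_i$ lies in $Y_n$. It therefore contains $V_0$ with finite index.
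\end{proof}

\begin{proposition}
\label{prop:polycyclic}
A polycyclic subgroup $H\le\Gamma$ whose elements are all slow has a fixed point. In particular, this holds if $\ell$ is bounded on $H$.
\end{proposition}

\begin{proof}
We use induction on the length of a subnormal series with cyclic quotients. Write $H=\langle N,g\rangle$, where $N\triangleleft H$ fixes some $W\in\BB$. Then $N$ fixes every $g^i(W)$. So it fixes the member of $\BB$ given by Lemma~\ref{lem:growth}, and so does $g$.
\end{proof}

\section{Levi Subgroups and Common Fixed Points}
\label{sec:levi}

Call a subset of $\Delta$ \emph{bounded} if it is covered by finitely many left cosets of some, equivalently any, $V\in\BB$. Right cosets give the same notion, since $\xi V=(\xi V\xi^{-1})\xi$. It follows that inverses, products and $\Gamma$-translates of bounded sets are bounded.

\begin{definition}
The \emph{Levi subgroup} of $H\le\Gamma$ is
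$$
\lev(H)=\{\xi\in\Delta\mid\text{the $H$-orbit of $\xi$ is bounded}\}.
$$
\end{definition}

The notion comes from the theory of totally disconnected groups \cite{BaW,Wi25}, and is called the BC-centralizer in \cite{DTW}. We need only the following immediate consequences of the definition.
\begin{itemize}
\item[(L1)] $\lev(H)$ is a subgroup of $\Delta$, and $g(\lev(H))=\lev(gHg^{-1})$ for $g\in\Gamma$. In particular $\lev(H)$ is $H$-invariant.
\item[(L2)] If $H'\le H$ then $\lev(H)\le\lev(H')$, with equality if $[H:H']<\infty$.
\item[(L3)] Suppose that $H$ fixes $V\in\BB$. Then $V\le\lev(H)$. Moreover, $\xi\in\lev(H)$ if and only if the coset $\xi V$ is stabilized by a finite index subgroup of $H$. The same holds for the coset $V\xi$.
\end{itemize}

\begin{proposition}
\label{prop:product}
Let $H_1,H_2\le\Gamma$ each have a fixed point. Suppose that there is a subgroup $L\le\lev(H_1)\cap\lev(H_2)$ which is invariant under $H_1$ and $H_2$ and contains a member of $\BB$. Then some finite index subgroups of $H_1$ and $H_2$ have a common fixed point.
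\end{proposition}

\begin{proof}
Intersecting a fixed point of $H_i$ with $L$ gives a fixed point $A_i\le L$ of $H_i$. Consider the set $Y=A_1A_2\subseteq L$. It is a finite union of cosets $A_1\xi$ with $\xi\in\lev(H_1)$, so by (L3) it is stabilized by a finite index subgroup of $H_1$. It is also a finite union of cosets $\xi A_2$ with $\xi\in\lev(H_2)$, so it is stabilized by a finite index subgroup of $H_2$. Both of these subgroups then stabilize the group
$$
M=\{\xi\in\Delta\mid\xi Y=Y\}.
$$
Since $A_1\le M\subseteq Y$, we have $M\in\BB$.
\end{proof}

The last step, passing from a finite union of cosets to its stabilizer, is familiar from proofs of the Schlichting-Bergman-Lenstra theorem; compare \cite{BL,Wa}.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Proof of part 1}
Let $\Gamma$ be commensurable with $\G(\OO)$, and take up the notation of Section~\ref{sec:action}. It suffices to find a fixed point for a finite index subgroup of $\Gamma$: such a point has a finite $\Gamma$-orbit, and the intersection of that orbit is fixed by $\Gamma$. So we may assume that $\Gamma$ is a finite index subgroup of $\G(\OO)$. Choose $m$ with $E(m)\le\Gamma$, and abbreviate $X_\alpha(m)$, $U_\Pi(m)$, $U^\pm(m)$ to $X_\alpha$, $U_\Pi$, $U^\pm$.

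The next two propositions verify the hypotheses of Proposition~\ref{prop:product} for $U^+$ and $U^-$. The use of distortion in the first follows \cite[\S6.3]{SW}.

\begin{proposition}
\label{prop:unipotent}
Each $U_\Pi$ has a fixed point. If $\G=\mathbf{SL}_2$, then so does the group of upper triangular matrices in $\Gamma$, and so does the group of lower triangular ones.
\end{proposition}

\begin{proof}
All these groups are polycyclic, so by Proposition~\ref{prop:polycyclic} it is enough to bound $\ell$ on them. For $U_\Pi$ this amounts to bounding $\ell$ on each $X_\alpha$. By Proposition~\ref{prop:polycyclic} again, $\ell$ is bounded on $X_\alpha$ as soon as the elements of $X_\alpha$ are slow.

\smallskip
\noindent{\bf Rank at least two.}
By (R2) it suffices to treat the non-simple roots $\delta$ of an arbitrary positive system $\Pi$. We use downward induction on the height of $\delta$. Write $\delta=\beta+\gamma$ with $\beta,\gamma\in\Pi$, and let $a\in m\OO$. By (\ref{eq:comm}),
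$$
[x_\beta(m)^n,x_\gamma(a)^n]=x_\delta(a)^{c_{11}mn^2}\,y_n ,
$$
where $y_n$ is a product of at most $|\Phi|$ elements of groups $X_\alpha$ with $\alpha$ higher than $\delta$. By induction $\ell(y_n)$ is bounded. Hence $\ell\big(x_\delta(a)^{c_{11}mn^2}\big)=O(n)$, and $x_\delta(a)$ is slow.

\smallskip
\noindent{\bf Rank one.}
Write $x_+(a)$ and $x_-(a)$ for the upper and lower elementary matrices, and $t(u)=\mathrm{diag}(u,u^{-1})$. The function $\tau(a)=\lim_n\ell(x_+(na))/n$ on $m\OO$ is subadditive and satisfies $\tau(ka)=|k|\tau(a)$ for $k\in\ZZ$. So it extends to a seminorm on
$$
m\OO\otimes_\ZZ\RR=\bigoplus_{\nu\mid\infty}K_\nu .
$$
Fix $\nu\mid\infty$. By Dirichlet's unit theorem and the assumption on $K$, there is a unit $u$ with $|u|_\nu<1$. Passing to a power, we may assume $t(u)\in\Gamma$. Since $t(u)x_+(a)t(u)^{-1}=x_+(u^2a)$, the seminorm is invariant under multiplication by $u^2$. For $a\in K_\nu$ we get $\tau(a)=\tau(u^{2n}a)\to0$. Thus $\tau=0$, and the elements of $U^+$ are slow. The same argument applies to $U^-$.

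Finally, let $u=1+mb$ be a unit with $b\in m\OO$. Then
$$
t(u)=x_-(-b/u)\,x_+(m)\,x_-(b)\,x_+(-m/u)\in U^-U^+U^-U^+ .
$$
So $\ell$ is bounded on the group $T$ of all such $t(u)$, and hence on $TU^+$ and $TU^-$. These have finite index in the two triangular subgroups of $\Gamma$.
\end{proof}

\begin{proposition}
\label{prop:L}
There is a subgroup $L\le\lev(U^+)\cap\lev(U^-)$ which is invariant under $U^+$ and $U^-$ and contains a member of $\BB$.
\end{proposition}

\begin{proof}
{\bf Rank at least two.}
Choose a fixed point $V_\Pi$ for each $U_\Pi$, and put
$$
L=\bigcap_{\alpha\in\Phi}\lev(X_\alpha).
$$
By (L3), $L$ contains $\bigcap_\Pi V_\Pi\in\BB$. We claim that for every positive system $\Pi$ and every non-simple $\delta\in\Pi$,
\begin{equation}
\label{eq:omit}
\lev(U_\Pi)=\bigcap_{\alpha\in\Pi}\lev(X_\alpha)=\bigcap_{\alpha\in\Pi\setminus\{\delta\}}\lev(X_\alpha).
\end{equation}
Each group is contained in the next, so let $\xi$ belong to the last one. By (L3) there is a multiple $n$ of $m$ such that the stabilizer of $\xi V_\Pi$ in $U_\Pi$ contains $X_\alpha(n)$ for all $\alpha\in\Pi\setminus\{\delta\}$. Write $\delta=\beta+\gamma$ with $\beta,\gamma\in\Pi$. Formula (\ref{eq:comm}), with $a=n$ and $b\in n\OO$, shows that the stabilizer also contains $X_\delta(|c_{11}|n^2)$. So it contains the finite index subgroup $U_\Pi(|c_{11}|n^2)$, and $\xi\in\lev(U_\Pi)$. This proves (\ref{eq:omit}), and in particular $L\le\lev(U^\pm)$.

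Now let $\varepsilon$ be any root. By (\ref{eq:omit}) and (R2), the term $\alpha=-\varepsilon$ can be dropped from the definition of $L$. By (R1), the positive systems containing $\varepsilon$ cover exactly $\Phi\setminus\{-\varepsilon\}$. Therefore
$$
L=\bigcap_{\alpha\ne-\varepsilon}\lev(X_\alpha)=\bigcap_{\Pi\ni\varepsilon}\lev(U_\Pi).
$$
Every group on the right is $X_\varepsilon$-invariant by (L1). So $L$ is invariant under all the $X_\varepsilon$.

\smallskip
\noindent{\bf Rank one.}
Let $\mathcal C\subseteq\mathbb P^1(K)=K\cup\{\infty\}$ be the union of the $\Gamma$-orbits of $\infty$ and $0$. It contains $m\OO$. By Proposition~\ref{prop:unipotent}, the stabilizer in $\Gamma$ of each $c\in\mathcal C$ has a fixed point $V_c$. Let $U_c$ be the group of unipotent elements of that stabilizer, and put
$$
L=\bigcap_{c\in\mathcal C}\lev(U_c).
$$
This group is $\Gamma$-invariant by (L1), and lies in $\lev(U^\pm)$ by (L2). Let $r=[K:\QQ]\ge2$, let $e_1,\dots,e_r$ be a $\ZZ$-basis of $m\OO$, and let
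$$
F=\Big\{\sum n_ie_i\ \Big|\ n_i\in\{0,1,\dots,r\}\Big\}\subset\mathcal C .
$$
We show that $L$ contains $\bigcap_{z\in F}V_z\in\BB$. Fix $\xi$ in this intersection and $c\in\mathcal C$.

On $\mathbb P^1(K)\setminus\{c\}$ use the coordinate $y(z)=1/(z-c)$, or $y(z)=z$ if $c=\infty$. We first check that \emph{the differences $y(z)-y(z')$, with $z,z'\in F\setminus\{c\}$, span $K$ over $\QQ$.} This is clear for $c=\infty$. If it failed for some $c\in K$, then a non-zero $\QQ$-linear form $f:K\to\QQ$ would take a constant value $q$ on these $y(z)$. Let $N$ be the norm of $K/\QQ$. On $K\cong\QQ^r$ the map $w\mapsto N(w)/w$ is given by homogeneous polynomials of degree $r-1\ge1$. So
$$
P(z)=f\Big(\frac{N(z-c)}{z-c}\Big)-q\,N(z-c)
$$
is a polynomial of degree at most $r$ which vanishes at $c$ and on $F\setminus\{c\}$. Vanishing on the grid $F$, it is zero. Then $f$ is constant on $K\setminus\{0\}$, which is absurd.

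Fix a unit $u$ of infinite order. For $z\in F\setminus\{c\}$, let $t_z\in SL_2(K)$ have eigenvalue $u$ on the line $c$ and $u^{-1}$ on the line $z$. It is conjugate to $t(u)$ in $SL_2(K)$, and $SL_2(K)$ commensurates $\Gamma$, so a power of $t_z$ lies in $\Gamma$. The cyclic group $H$ generated by that power fixes both $V_z$ and $V_c$. Since $\xi\in V_z\le\lev(H)$, a further power stabilizes $\xi V_c$, by (L3). Thus there is $n\ge1$ such that all the $t_z^n$ lie in $\Gamma$ and stabilize $\xi V_c$.

In the coordinate $y$, the group $U_c$ is a finitely generated group of translations of $K$, and $t_z^n$ is the map $y\mapsto u^{2n}y+(1-u^{2n})y(z)$. So $t_z^nt_{z'}^{-n}\in U_c$ is the translation by
$$
(1-u^{2n})\big(y(z)-y(z')\big).
$$
These numbers span $K$ over $\QQ$. Hence the stabilizer of $\xi V_c$ in $U_c$ has finite index, and $\xi\in\lev(U_c)$ as required.
\end{proof}

By Propositions~\ref{prop:unipotent}, \ref{prop:L} and~\ref{prop:product}, finite index subgroups of $U^+$ and $U^-$ have a common fixed point. Its stabilizer contains $E(n)$ for some multiple $n$ of $m$, and so has finite index in $\Gamma$ by Theorem~\ref{thm:TV}. This proves part {\bf 1}.\qed

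\subsection{Proof of part 2}
There are two steps. The first adopts from \cite{SVW} the idea of enlarging $\Lambda$ by a unipotent group which normalizes it. Where \cite{SVW} appeals to the Normal Subgroup Theorem, we observe that the quotient in question is nilpotent.

\begin{proposition}
\label{prop:contains}
An infinite commensurated subgroup $\Lambda$ of an $S$-arithmetic group $\Gamma<\G(K)$ contains a finite index subgroup of $\G(\OO)$.
\end{proposition}

\begin{proof}
Choose $m$ with $E(m)\le\Gamma$. By part {\bf 1}, after replacing $\Lambda$ with a commensurable subgroup of $\Gamma$, we may assume that $U^+(m)$ normalizes it. Then $H=\Lambda\,U^+(m)$ is a group, and $H/\Lambda$ is finitely generated and nilpotent.

Commensurable subgroups have Zariski closures with the same identity component. For $\Lambda$ this component is thus a non-trivial connected subgroup normalized by the Zariski dense group $\Gamma$, so it equals $\G$. Hence $\Lambda$ meets the open Bruhat cell. That is, $\Lambda$ contains an element $vwb$, where $v,b\in\G(K)$ normalize the positive maximal unipotent subgroup and $w\in\G(K)$ conjugates it to the negative one. It follows that $v^{-1}Hv$ contains
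$$
v^{-1}U^+(m)v\qquad\text{and}\qquad(wb)U^+(m)(wb)^{-1}.
$$
Since $\G(K)$ commensurates $\G(\OO)$, these groups are commensurable with $U^+(1)$ and $U^-(1)$ respectively. So $H$ contains $\Gamma_1=vE(n)v^{-1}$ for some $n$, and $\Gamma_1$ is commensurable with $\G(\OO)$ by Theorem~\ref{thm:TV}.

The group $\Gamma_1/(\Gamma_1\cap\Lambda)$ embeds in $H/\Lambda$. If it were infinite, it would therefore map onto $\ZZ$. Then $\Gamma_1$ would act on $(\QQ,+)$ through all powers of $2$. This action commensurates $\ZZ$, but preserves no subgroup commensurable with $\ZZ$, since those are infinite cyclic. That contradicts part {\bf 1} for $\Delta=\QQ\rtimes\Gamma_1$. So $\Gamma_1\cap\Lambda$ has finite index in $\Gamma_1$.
\end{proof}

The second step is due to Lubotzky and Zimmer \cite[Lemma 2.8]{LZ} for finitely generated groups. The general statement, and its possible use here, are indicated in \cite[\S6.2]{SW}. We include a proof.

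\begin{proposition}
\label{prop:over}
Suppose that $\Lambda<\G(K)$ contains a finite index subgroup of $\G(\OO)$. Let $S'$ consist of the archimedean places and the finite places $\nu$ for which $\Lambda$ is not relatively compact in $\G(K_\nu)$. Then $\Lambda$ is $S'$-arithmetic.
\end{proposition}

\begin{proof}
In this proof $\nu$ runs over the finite places. Let $W$ be the closure of $\Lambda$ in $\G(\adele_f)$, and let $C=\prod_\nu\G(\OO_\nu)$. By (A1), $\G(\OO)=\G(K)\cap C$ is dense in $C$. So $W\cap C$ is closed and of finite index in $C$. Hence $W$ is open, and contains $\G(\OO_\nu)$ for almost all $\nu$. The projection $W_\nu$ of $W$ to $\G(K_\nu)$ is an open subgroup in which $\Lambda$ is dense.

If $\nu\in S'$, then $W_\nu=\G(K_\nu)$ by (A2). The group $W\cap\G(K_\nu)$ is open and normal in $W_\nu$, so $\G(K_\nu)\le W$, again by (A2). If $\nu\notin S'$, then $W_\nu$ is compact, and by (A3) it equals $\G(\OO_\nu)$ for almost all such $\nu$.

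Consequently $W$ is commensurable with the group of elements of $\G(\adele_f)$ which are integral outside $S'$. So $W\cap\G(K)$ is commensurable with $\G(\OO_{S'})$. Finally, $W=(W\cap C)\Lambda$ by density, whence
$$
W\cap\G(K)=\big(W\cap\G(\OO)\big)\Lambda .
$$
By hypothesis the right-hand side is a finite union of cosets of $\Lambda$.
\end{proof}

By Propositions~\ref{prop:contains} and~\ref{prop:over}, an infinite commensurated subgroup of an $S$-arithmetic group $\Gamma$ is $S'$-arithmetic. Since $\Gamma$ is relatively compact in $\G(K_\nu)$ for $\nu\notin S$, we have $S'\subseteq S$. This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
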